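\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Exact minimax rates for deep neural network regression
estimates learned by gradient descent, with and without pruning}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Random design regression with a $(p,C)$--smooth regression function is studied.
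All weights of a deep network with logistic activation are trained by gradient
descent with Armijo step sizes. For randomly pruned networks, Kohler, Krzy\.zak
and Molinero R\"omer obtained the minimax rate of the expected $L_2$ error up to
a power of $\log n$, using a width which is a very high power of $n$. It is shown
here that the logarithmic factor can be removed, for every depth and for every
number of connections kept per neuron. With Student distributed input weights the
exact rate $n^{-2p/(2p+d^*)}$ holds for every design distribution close to a
bounded set of dimension $d^*$. For $p>1/2$ this requires only $o(n)$ weights.
The same rate holds for fully connected networks of larger polynomial width
without any pruning. Splitting of the sample gives an estimate which attains it
without knowledge of $p$ and $d^*$.

\section{Introduction}

\subsection{Scope of this paper}
A statistical theory of deep learning has to describe the network which gradient
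descent actually computes. It must therefore control approximation,
generalization and optimization together. Such an analysis is available for
smooth regression functions and arbitrary bounded designs. However, it misses
the optimal rate by an unbounded factor, and it needs sparse networks of
enormous width. The purpose of this article is to show that all three
restrictions can be removed.

\subsection{Neural networks}
Let $\sigma(u)=1/(1+e^{-u})$. We consider networks with $L$ hidden layers of width
$r_n$, in which neuron $i$ of layer $l\ge2$ receives input from a set
$I_{l,i}\subseteq\{1,\dots,r_n\}$ of $r$ neurons of layer $l-1$:
\begin{align}
f_\bw(x)&=\sum_{k=1}^{r_n}v_k\,f^{(L)}_{\bw,k}(x),\qquad
f^{(1)}_{\bw,i}(x)=\sigma(\ip{a_i}{x}+b_i),\label{net1}\\
f^{(l)}_{\bw,i}(x)&=\sigma\Big(\sum_{j\in I_{l,i}}w^{(l-1)}_{i,j}f^{(l-1)}_{\bw,j}(x)
+w^{(l-1)}_{i,0}\Big)\qquad(l=2,\dots,L).\label{net2}
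\end{align}
The vector $\bw$ collects the input weights $(a_i,b_i)\in\R^{d+1}$, the inner
weights $w^{(l)}_{i,j}$ and the output weights $v=(v_1,\dots,v_{r_n})$. For
$r=r_n$ the network is fully connected.

\subsection{Nonparametric regression}
We observe $n$ independent copies $(X_i,Y_i)$ of an $\R^d\times\R$--valued pair
$(X,Y)$ and want to recover $m(x)=\EXP\{Y|X=x\}$. An estimate $m_n$ is judged by
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx),
\]
where the expectation includes any randomization of the estimate. By Stone (1982),
the minimax rate for $(p,C)$--smooth $m$ (cf.\ Definition \ref{de1}) is
$n^{-2p/(2p+d)}$.

\subsection{Neural network regression estimates}
Our starting point is the estimate of Kohler, Krzy\.zak and Molinero R\"omer
(2026a), cited below as KKM. They draw the sets $I_{l,i}$ at random, initialize the
input and inner weights uniformly and the output weights by zero, and apply
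gradient descent with Armijo step sizes to
\[
F_n(\bw)=\frac1n\sum_{i=1}^n|f_\bw(X_i)-Y_i|^2 .
\]
Their Theorem 1 assumes that $X$ is bounded, that $\EXP e^{cY^2}<\infty$ for some
$c>0$, and that
\[
L\ge\lceil\log_2(p+d)\rceil,\qquad r\ge4(p+d)^2,\qquad
r_n/n^{8Lr^{L-1}(d+1)+10}\to\infty .
\]
It gives the rate $(\log n)^{4dL+3}\,n^{-2p/(2p+d)}$. Their Theorem 2 gives the rate
$(\log n)^{4d^*L+d+3}\,n^{-2p/(2p+d^*)}$ if $X$ lies within distance
$n^{-1/(2p+d^*)}(\log n)^{-4L-1}$ of a $d^*$-dimensional Lipschitz manifold. In
both theorems the parameters of the estimate depend on $p$ and on the dimension.

\subsection{Main results}
We improve these theorems in the following ways.
\begin{enumerate}
\item For the topology and the uniform initialization of KKM, different values of the
tuning parameters give the exact rate $n^{-2p/(2p+d)}$, provided the conditional
variance of $Y$ is bounded. Under their moment condition alone a single factor
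$\log n$ remains. Here $L$ and $r$ are arbitrary and width $n^2$ suffices
(Theorem \ref{th1}).
\item If the input weights are drawn from a Student distribution, the exact rate
$n^{-2p/(2p+d^*)}$ holds under weaker assumptions on the data than in either
theorem of KKM. For $p>1/2$ the network may have fewer weights than there are
observations (Theorem \ref{th2}).
\item Pruning can be omitted: Theorem \ref{th2} also covers fully connected networks.
\item A single estimate, which uses neither $p$ nor $d^*$ nor a bound on $m$, attains
all these rates (Theorem \ref{th3}).
\end{enumerate}
For example, let $p=2$ and $d=1$. KKM need more than $n^{1162}$ neurons per layer
and obtain $(\log n)^{11}n^{-4/5}$. Theorem \ref{th2} gives $n^{-4/5}$ with
$n^{4/5+\epsilon}$ neurons per layer, for any $\epsilon>0$.

Two ideas are responsible for the improvement. First, we do not wait for the
initialization to hit prescribed subnetworks. Instead we represent $m$ as an
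average over all random neurons. Second, we avoid covering numbers of function
classes. Lemma \ref{le4} compares the empirical norm with the $L_2(\PROB_X)$ norm
for an arbitrary design and loses no logarithm.

\subsection{Discussion of related results}
KKM build on Kohler (2026), where linear combinations of small parallel networks
reach the rate $n^{-2p/(2p+d)+\epsilon}$, and on Kohler, Krzy\.zak and Molinero
R\"omer (2026b), which treats dependent data and manifolds. To our knowledge the
bounds of KKM are the best ones available for deep networks trained by gradient
descent, general $p$ and an arbitrary bounded design. Rates which depend on the
Minkowski dimension of the design are known for least squares networks (cf.\
Nakada and Imaizumi (2020) and Nagler and Langer (2026)) and for Gaussian kernel
machines (cf.\ Hamm and Steinwart (2021)). These results do not concern gradient
descent for networks.

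Another line of work proves optimal rates under source and capacity conditions
on the neural tangent kernel. See Nguyen and M\"ucke (2024) for shallow networks and
Zhou et al.\ (2026), up to logarithmic factors, for fully connected deep networks
on the sphere. These conditions refer to an operator which depends on the network
and on $\PROB_X$, whereas we assume classical smoothness. As in those papers, our
networks stay close to their linearization (cf.\ Chizat, Oyallon and Bach (2019)).
We make no claim about feature learning or hierarchical composition models.

The proofs use several known ideas. Lemma \ref{le1} is a form of the ridgelet
reconstruction formula of Murata (1996), Cand\`es (1999) and Sonoda and Murata
(2017). Sampling from such a formula is the principle behind random features (cf.\
Bach (2017)). That sigmoidal weights of size $N/\log N$ suffice for resolution
$1/N$ also appears in the approximation results of Fu and Wang (2026) for shallow
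networks. The variance recursion for wide layers is that of Poole et al.\ (2016).
Our complexity measure is a version of the effective dimension (cf.\ Caponnetto
and De Vito (2007)). Lemma \ref{le4} combines a leave-one-out bound on leverages,
as used by Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy (2021) for truncated
linear least squares, with a barrier argument in the spirit of Batson, Spielman and
Srivastava (2012) and Srivastava and Vershynin (2013). Lemma \ref{le7} starts from
the one-step inequality of KKM. In contrast to them we retain the distance of the
last iterate from the comparison vector, as Va\v{s}kevi\v{c}ius, Kanade and
Rebeschini (2020) do in their analysis of early stopping for convex problems.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and for the spectral norm, and
$M\preceq M'$ if $M'-M$ is positive semidefinite. Further,
$T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$, $z_+=\max\{z,0\}$ and
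$\hat g(\omega)=\int g(x)e^{-i\ip{\omega}{x}}dx$. The letter $c$ stands for positive
constants which do not depend on $n$ and may change at each occurrence.

\subsection{Outline}
We define the estimate in Section \ref{se2}, state the theorems in
Section \ref{se3} and prove them in Section \ref{se4}.

\section{Definition of the estimate}\label{se2}
Let $n\ge3$, and fix $L\in\N$, $B>0$ and $\beta\ge1$. We use the network
(\ref{net1})--(\ref{net2}) with one of two topologies.
\begin{itemize}
\item[(P)] \emph{Pruned.} The number $r\in\N$ is fixed, and each $I_{l,i}$ is uniformly
distributed on the $r$-element subsets of $\{1,\dots,r_n\}$.
\item[(F)] \emph{Fully connected.} Here $r=r_n$.
\end{itemize}
In the starting vector $\bw^{(0)}$ the output weights are zero and the inner
weights are uniform on $[-B/\sqrt r,B/\sqrt r]$. Each $(a_i,b_i)$ has one of the
following distributions.
\begin{itemize}
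\item[(U)] The uniform distribution on $[-A_n,A_n]^{d+1}$.
\item[(S)] The Student distribution with parameter $\nu>0$, whose density
$\rho(a,b)$ is proportional to $(1+\|a\|^2+b^2)^{-(d+1+\nu)/2}$.
\end{itemize}
All these choices are independent of each other and of the data. The combination
of (P) and (U) is the initialization of KKM.

The smoothing parameter is a training horizon $H_n\ge1$. For some constant $c_0$,
the width may be any integer with
\begin{equation}\label{width}
\max\{r,H_n(\log n)^L\}\le r_n\le n^{c_0}\ \text{ in case (P)},\qquad
r_n\ge(H_n\log n)^3\ \text{ in case (F)}.
\end{equation}
Put $\tau_n=H_n/r_n$, so that $\tau_n\le1/\log n$. We update all weights by
\[
\bw^{(t+1)}=\bw^{(t)}-\lambda_t\nabla F_n(\bw^{(t)}),
\]
where $\lambda_t$ is the largest of the numbers $2^{-j}\min\{1/n,\tau_n\}$,
$j\in\N_0$, which satisfies the condition of Armijo (1966),
\begin{equation}\label{armijo}
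F_n(\bw^{(t+1)})\le F_n(\bw^{(t)})-\frac{\lambda_t}2\|\nabla F_n(\bw^{(t)})\|^2 .
\end{equation}
We stop at the first $t_n$ with $\sum_{t<t_n}\lambda_t\ge\tau_n$ and set
\[
m_n(x)=T_\beta f_{\bw^{(t_n)}}(x).
\]
Since $\sum_{t<t_n}\lambda_t\le2\tau_n$, the Cauchy--Schwarz inequality and
(\ref{armijo}) give
\begin{equation}\label{ball}
\|\bw^{(t)}-\bw^{(0)}\|^2\le\sum_{s<t}\lambda_s\cdot
\sum_{s<t}\lambda_s\|\nabla F_n(\bw^{(s)})\|^2\le4\tau_nF_n(\bw^{(0)})
\qquad(t\le t_n).
\end{equation}
As $F_n$ is smooth, the step sizes are therefore bounded away from zero, and
$t_n$ is finite. This is the algorithm of KKM with stopping threshold $\tau_n$ in
place of $1$, with a constant truncation level, and without their lower safeguard
for the step size.

\section{Main results}\label{se3}
\begin{definition}\label{de1}
Let $p,C>0$ and let $q$ be the largest integer smaller than $p$. We call
$f:\R^d\to\R$ \textbf{$(p,C)$--smooth} if it is $q$ times continuously
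differentiable and each partial derivative $g$ of order $q$ satisfies
$|g(x)-g(z)|\le C\|x-z\|^{p-q}$ on $\R^d$.
\end{definition}

Put $\varsigma^2(x)=\mathbf{Var}\{Y|X=x\}$. We use the following assumptions.
\begin{itemize}
\item[(A1)] The pairs $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d.
\item[(A2)] $\supp(\PROB_X)\subseteq[-\alpha,\alpha]^d$ for some $\alpha\ge1$.
\item[(A3)] $\EXP Y^4<\infty$, and all moments of $\varsigma^2(X)$ are finite.
\item[(A4)] $m$ is $(p,C)$--smooth.
\end{itemize}
By Jensen's inequality, (A3) follows from the condition $\EXP e^{cY^2}<\infty$
of KKM.

\begin{theorem}\label{th1}
Assume (A1)--(A4) and $|m|\le\beta$ on $[-\alpha,\alpha]^d$. Let $L,r\in\N$ and
$B,\epsilon>0$ be arbitrary. Define $m_n$ as in Section \ref{se2} with (P), (U),
\[
A_n=\frac{n^{1/(2p+d)}}{\log n}\qquad\text{and}\qquad
H_n\ge n^{1+\frac1{2p+d}+\epsilon}.
\]
\textbf{a)} If $\varsigma^2$ is bounded, then
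\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\le c\cdot n^{-\frac{2p}{2p+d}}.
\]
\textbf{b)} If instead $\EXP e^{c_1Y^2}<\infty$ for some $c_1>0$, the same bound holds
with one additional factor $\log n$.
\end{theorem}

For large $n$, the choice $r_n=n^2$ and $\tau_n=(\log n)^{-L}$ is admissible for
every $p$ and $d$.

To describe low-dimensional designs, let $d^*\in[1,d]$ be a real number and let
$c_2>0$.
\begin{itemize}
\item[(A5)] For every $\delta\in[n^{-1/(2p+d^*)},1]$, the set $\supp(\PROB_X)$ can be
covered by at most $c_2\delta^{-d^*}$ balls of radius $\delta$.
\end{itemize}
For $d^*=d$ this follows from (A2). It also holds if $X$ lies within distance
$c\,n^{-1/(2p+d^*)}$ of a finite union of Lipschitz images of $[0,1]^{d^*}$, as one
sees by mapping a grid of mesh $\delta$. This includes the approximate manifolds of
KKM and allows a neighborhood which is wider by a factor $(\log n)^{4L+1}$.

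\begin{theorem}\label{th2}
Assume (A1)--(A5) and $|m|\le\beta$ on $[-\alpha,\alpha]^d$. Let $L\in\N$ and $B>0$
be arbitrary, and use either (P) with arbitrary $r\in\N$ or (F). Define $m_n$ as in
Section \ref{se2} with (S),
\[
\nu>\max\{0,2p-1-d^*\}\qquad\text{and}\qquad
n^{\frac{1+\nu+d^*}{2p+d^*}}\le H_n\le2\,n^{\frac{1+\nu+d^*}{2p+d^*}}.
\]
Then
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\le c\cdot n^{-\frac{2p}{2p+d^*}}.
\]
\end{theorem}

Finally we choose the parameters from the data. Let $n\ge6$,
$n_l=\lceil n/2\rceil$ and $J=\lceil2\log_2n\rceil$. For each
\[
(\nu,H,\beta)\in\{2^{j}:j=-J,\dots,J\}\times\{2^j:j=0,\dots,J\}\times\{1,\dots,J\}
\]
compute the estimate of Section \ref{se2} from the first $n_l$ observations, using
(S), the horizon $H$ and the smallest width which meets the lower bound in
(\ref{width}). Let $m_n^*$ be a candidate with minimal empirical $L_2$ risk on the
remaining observations.

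\begin{theorem}\label{th3}
Fix $L\in\N$, $B>0$ and either (P) with some $r\in\N$ or (F). For all $p,C>0$ and
$d^*\in[1,d]$, assumptions (A1)--(A5) imply
\[
\EXP\int|m^*_n(x)-m(x)|^2\,\PROB_X(dx)\le c\cdot n^{-\frac{2p}{2p+d^*}}.
\]
\end{theorem}

\noindent\textbf{Remark 1.} The constants depend on the distribution only through
$p,C,\alpha,d,d^*,c_2$, bounds on the moments and variances in the assumptions, and
a bound on the derivatives of $m$ of order at most $q$ on $[-2\alpha,2\alpha]^d$.
So the distribution may vary with $n$. For integer $d^*$ the rates cannot be
improved. This follows from the lower bound of Stone (1982), applied to Gaussian
noise and $X$ uniform on $[0,1]^{d^*}\times\{0\}^{d-d^*}$.

\medskip\noindent\textbf{Remark 2.} Let $p>1/2$ in Theorem \ref{th2}. For $\nu=2p-1$ we
can take $H_n=n$, so the estimate adapts to $d^*$ without any parameter selection.
The required width is then $n(\log n)^L$ in case (P) and $(n\log n)^3$ in case (F).
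For admissible $\nu<2p-1$, the pruned network of smallest width has $o(n)$ weights.

\medskip\noindent\textbf{Remark 3.} With probability at least $1-c/n$ the number of
gradient descent steps is at most $c\,(n+H_n)$. This is shown at the end of
Subsection \ref{se4sub3}.

\section{Proofs}\label{se4}
In Subsections \ref{se4sub1}--\ref{se4sub5}, ``case (U)'' means the assumptions of
Theorem \ref{th1}, with $d^*=d$, and ``case (S)'' means those of Theorem \ref{th2}.
The $L_2$ error is at most $4\beta^2$, so we may assume that $n$ is large. We write
\[
h=n^{-1/(2p+d^*)},\qquad\tau=\tau_n,\qquad\phi_k=f^{(L)}_{\bw^{(0)},k},\qquad
\Phi=(\phi_1,\dots,\phi_{r_n})^T .
\]
In both cases $1/r_n\le1/H_n\le h^{2p}$.

\subsection{Neural network approximation}\label{se4sub1}
Fix an even real Schwartz function $\kappa_0$ on $\R$ such that $\kappa_0(0)=1$,
$\hat\kappa_0\ge0$ and $\supp\hat\kappa_0\subseteq[-1,1]$. For $\xi\ge2$ define
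\[
\kappa(u)=\kappa_0(u)\sin(\xi u),\qquad
\hat\psi(t)=(2\pi)^{-d}|t|^d\hat\kappa(t),\qquad
\vartheta=\int\sigma(u)\kappa(u)\,du .
\]
Then $\int\kappa=0$, $\int|\kappa|\le c$, and $\psi$ is real. The function $\hat\psi$
is supported in $\{\xi-1\le|t|\le\xi+1\}$, and each of its derivatives is
$O(\xi^d)$. Hence, for every fixed $k$,
\begin{equation}\label{psi}
|\psi(u)|\le c\,\xi^d(1+|u|)^{-k}.
\end{equation}
For a real Schwartz function $g$ on $\R^d$ put
$\RR g(a,b)=\int g(y)\psi(\ip ay+b)\,dy$.

\begin{lemma}\label{le1}
We have $e^{-\pi(\xi+1)}\le\vartheta\le1$. For bounded measurable $G:\R\to\R$ and
all $x,a\in\R^d$,
\begin{align}
\iint\RR g(a',b)\,G(\ip{a'}x+b)\,da'\,db&=g(x)\int G(u)\kappa(u)\,du,\label{rec}\\
\int|\RR g(a,b)|^2db&=\frac1{2\pi}\int|\hat\psi(t)|^2|\hat g(ta)|^2dt.\label{planch}
\end{align}
\end{lemma}

\begin{proof}
We have $\kappa(u)=\frac1{2\pi}\int\hat\kappa_0(t)\sin((\xi+t)u)\,dt$. So $\kappa$ is
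the derivative of the Schwartz function
$-\frac1{2\pi}\int\hat\kappa_0(t)\cos((\xi+t)u)/(\xi+t)\,dt$. The logistic density
$\sigma'$ has the characteristic function $\pi t/\sinh(\pi t)$, so integration by
parts gives
\[
\vartheta=\frac1{2\pi}\int\hat\kappa_0(t)\frac{\pi}{\sinh(\pi(\xi+t))}\,dt .
\]
Since $\hat\kappa_0/(2\pi)$ is a probability density on $[-1,1]$, the bounds on
$\vartheta$ follow.

By Fourier inversion,
$\RR g(a,b)=\frac1{2\pi}\int\hat\psi(t)\hat g(-ta)e^{itb}dt$, and Plancherel's
theorem gives (\ref{planch}). The function $(a,t)\mapsto\hat\psi(t)\hat g(-ta)$ is a
Schwartz function, and hence so is $\RR g$. Moreover,
\[
\int\RR g(a,u-\ip ax)\,da=\frac1{2\pi}\int\hat\psi(t)e^{itu}\,
\frac{(2\pi)^d}{|t|^d}\,g(x)\,dt=g(x)\kappa(u).
\]
Multiplying by $G(u)$ and integrating over $u$ proves (\ref{rec}).
\end{proof}

The next lemma turns (\ref{rec}) into an expectation over random input weights.

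\begin{lemma}\label{le2}
Let $(a,b)$ be distributed as the initial input weights of a neuron. In cases (U)
and (S) there is a $\xi=\xi_n\ge2$ with the following property. For every
$(p,C')$--smooth $f$ which vanishes outside $[-2\alpha,2\alpha]^d$ there is a
function $\Psi_f$ such that
\begin{gather}
\EXP\,\Psi_f(a,b)^2\le c\,\vartheta^5H_nh^{2p},\label{le2a}\\
\Big|\EXP\{\Psi_f(a,b)\,G(\ip ax+b)\}-f(x)\int G\kappa\Big|
\le c\,h^p\Big(\Big|\int G\kappa\Big|+\vartheta^2\Big)\label{le2b}
\end{gather}
for all $x\in\supp(\PROB_X)$ and all measurable $G:\R\to[0,1]$. The constants
depend on $f$ only through $C'$.
\end{lemma}

\begin{proof}
Put $\varrho=2\alpha\sqrt d+1$ and $K_\delta=\delta^{-d}K(\cdot/\delta)$. If $K$ is a
Schwartz function with integral one and vanishing moments of orders $1,\dots,q$,
then Taylor's theorem gives
\begin{equation}\label{moll}
\|f-f*K_\delta\|_\infty\le c\,\delta^p .
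\end{equation}
In both cases $\Psi_f(a,b)$ will be the integral of $f$ against a fixed kernel. In
particular it depends measurably on $f$.

\emph{Case (U).} Put $\xi=\epsilon\log n/(5\pi)$ and $\delta=4\varrho/(A_n\xi)$. Then
$\vartheta^5\ge c\,n^{-\epsilon}$, $\delta\le c\,h$ and $A_n\delta\le1$. Choose $K$ real,
with $\hat K=1$ near zero and $\hat K$ supported in the unit ball. Set
$g=f*K_\delta$ and $\Psi_f=(2A_n)^{d+1}\RR g$. By (\ref{planch}),
\[
\EXP\Psi_f^2\le c\,A_n^{d+1}\int|\hat\psi(t)|^2|t|^{-d}dt\int g^2
\le c\,A_n^{d+1}\xi^d\le c\,h^{-(d+1)} .
\]
This implies (\ref{le2a}), because $H_nh^{2p}\ge n^\epsilon h^{-(d+1)}$.

Since $|t|\ge\xi/2$ on $\supp\hat\psi$, we have $\RR g(a,b)=0$ unless
$\|a\|\le2/(\xi\delta)=A_n/(2\varrho)$. Consider such an $a$ and let $|b|>A_n$.
For $\|y\|\le\varrho|b|/A_n$ we have $|\ip ay+b|\ge|b|/2$. All other $y$ have
distance at least $|b|/A_n\ge\delta|b|$ from the support of $f$, so the integral of
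$|g|$ over them is at most $c|b|^{-k}$. With (\ref{psi}) we get
$|\RR g(a,b)|\le c\,\xi^d|b|^{-k}$. The integral of $|\RR g|$ outside
$[-A_n,A_n]^{d+1}$ is therefore at most $c\,\xi^dA_n^{d+1-k}$. For a sufficiently
large fixed $k$ this is at most $c\,\vartheta^2h^p$. Now (\ref{le2b}) follows from
(\ref{rec}) and (\ref{moll}).

\emph{Case (S).} Put $\xi=2$, so that $\vartheta$ is a constant. Choose $K$ as in
(\ref{moll}) with support in the unit ball, and set $f_j=f*K_{2^{-j}}$. The kernel
$K_{2^{-j}}-K_{2^{1-j}}$ and all its derivatives annihilate polynomials of degree at
most $q$. By Taylor's theorem, the derivatives of order $k$ of $f_j-f_{j-1}$ are
thus bounded by $c\,2^{j(k-p)}$.

Let $\chi_j$ be the indicator function of the $2^{-j}$-neighborhood of
$\supp(\PROB_X)$, convolved with a fixed smooth probability density on the unit ball
rescaled to radius $2^{-j}$. Then $\chi_j=1$ on $\supp(\PROB_X)$, and its derivatives
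of order $k$ are bounded by $c\,2^{jk}$. Let $j^*$ be the largest integer with
$2^{-j^*}\ge h$. By (A5), the support of $\chi_j$ has volume at most
$c\,2^{-j(d-d^*)}$ for $j\le j^*$. Define
\[
g=f_0+\sum_{j=1}^{j^*}\chi_j\cdot(f_j-f_{j-1}),\qquad\Psi_f=\RR g/\rho .
\]
On $\supp(\PROB_X)$ we have $g=f_{j^*}$. So (\ref{rec}) and (\ref{moll}) give
(\ref{le2b}).

Write $\|g\|_{2,\mu}^2=\int(1+\|\omega\|^2)^\mu|\hat g(\omega)|^2d\omega$. The above
bounds show that
\[
\|\chi_j\cdot(f_j-f_{j-1})\|_{2,\mu}\le c\,2^{j(\mu-p-(d-d^*)/2)}
\]
for $\mu\in\N_0$, and H\"older's inequality extends this to real $\mu\ge0$. Take
$\mu=(d+1+\nu)/2$. Then $\mu-p-(d-d^*)/2=(1+\nu+d^*-2p)/2>0$, and summation over $j$
yields
\[
\|g\|_{2,\mu}^2\le c\,h^{2p-(1+\nu+d^*)}\le c\,H_nh^{2p}.
\]
It remains to show that
\[
\EXP\Psi_f^2=c\iint|\RR g(a,b)|^2(1+\|a\|^2+b^2)^\mu\,da\,db\le c\,\|g\|^2_{2,\mu}.
\]
Where $|b|\le2\varrho\|a\|+1$, the weight is at most $c(1+\|a\|^2)^\mu$. For this part
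the bound follows from (\ref{planch}), since $1\le|t|\le3$ on $\supp\hat\psi$.
Elsewhere $|\ip ay+b|\ge|b|/2$ on the support of $g$, which lies in the ball of
radius $\varrho$. There (\ref{psi}) gives $|\RR g(a,b)|\le c\|g\|_{2,0}|b|^{-k}$. For
large $k$ this part contributes at most $c\|g\|_{2,0}^2$.
\end{proof}

We now pass this representation through the remaining layers. On average these
layers multiply the represented function by a smooth positive factor, which can be
divided out in advance.

\begin{lemma}\label{le3}
In cases (U) and (S) there is a random vector $v^*\in\R^{r_n}$, depending only on
the initial network, such that
\[
\EXP\Big\{\int|\ip{v^*}{\Phi(x)}-m(x)|^2\,\PROB_X(dx)+\frac{\|v^*\|^2}\tau\Big\}
\le c\,h^{2p}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with compact support in $(-2\alpha,2\alpha)^d$ and with
$\chi=1$ on $[-\alpha,\alpha]^d$. Call a function $\gamma$ \emph{admissible} if on
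$[-2\alpha,2\alpha]^d$ it is bounded below by a positive constant and its
derivatives of orders $0,\dots,q+1$ are bounded by a constant. Then Lemma \ref{le2}
applies to $f=\chi m/\gamma$ with a constant $C'$.

\medskip
\emph{Topology (P), first step: a single neuron.} Condition on the sets $I_{l,i}$.
Call $k$ \emph{regular} if neuron $k$ of layer $L$ has $r^{L-l}$ distinct ancestors in
every layer $l<L$, so that these form a tree. For regular $k$ we construct a
function $\Xi_k$ of the weights in this tree such that
\begin{equation}\label{xi}
\EXP\,\Xi_k^2\le c\,H_nh^{2p},\qquad
|\EXP\{\Xi_k\phi_k(x)\}-m(x)|\le c\,h^p\quad(x\in\supp(\PROB_X)).
\end{equation}
For $L=1$ take $\Xi_k=\Psi_{\chi m}(a_k,b_k)/\vartheta$.

Let $L\ge2$. Select one leaf of the tree. Denote its input weights by $(a,b)$ and the
weight of the edge to its parent in layer $2$ by $w$. Let $\eta$ consist of all
weights of the tree except $(a,b)$. Then
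\[
\phi_k(x)=G_\eta\big(x,\,w\,\sigma(\ip ax+b)\big),
\]
where $G_\eta(x,z)\in[0,1]$ is the output of the tree when the contribution of the
selected edge is replaced by $z$. For a small constant $c^*>0$, let $\mathcal G$ be the
event that
\begin{itemize}
\item[(i)] $c^*\vartheta/2\le w\le c^*\vartheta$;
\item[(ii)] all further edges on the path from the selected leaf to the root have
weight at least $B/(2\sqrt r)$;
\item[(iii)] every other leaf $j$ satisfies $b_j\ge(2\alpha+1)\|a_j\|_1$.
\end{itemize}
The probability of (iii) is positive and does not depend on $n$; in case (U) this
follows from scale invariance. Hence $\PROB(\mathcal G)\ge c\,\vartheta$.

For $i\ge1$ we have $|\sigma^{(i)}(u)|\le c\,e^{-|u|}$. Under (iii), the derivatives
of order $i$ of the output of leaf $j$ are therefore bounded on $[-2\alpha,2\alpha]^d$
by $c\|a_j\|_1^ie^{-\|a_j\|_1}\le c$. So all derivatives of $G_\eta$ up to order $q+3$
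are bounded on $[-2\alpha,2\alpha]^d\times\R$. The arguments of $\sigma$ in layers
$2,\dots,L$ are bounded, so (ii) and the chain rule give $\partial_zG_\eta(x,0)\ge c$.
These bounds do not depend on $c^*$. By Taylor's theorem and $\int\kappa=0$,
\begin{align*}
\gamma_\eta(x)&:=\frac1{w\vartheta}\int G_\eta(x,w\sigma(u))\kappa(u)\,du\\
&\;=\partial_zG_\eta(x,0)+\frac w\vartheta\int\!\!\int_0^1(1-t)\,
\partial_z^2G_\eta(x,tw\sigma(u))\,\sigma(u)^2\kappa(u)\,dt\,du .
\end{align*}
Since $w/\vartheta\le c^*$, we can fix $c^*$ such that $\gamma_\eta$ is admissible,
uniformly on $\mathcal G$. Define
\[
\Xi_k=\frac{1_{\mathcal G}}{\PROB(\mathcal G)\,w\,\vartheta}\;
\Psi_{\chi m/\gamma_\eta}(a,b).
\]
Condition on $\eta$, which is independent of $(a,b)$. On $\mathcal G$ we have
$w\vartheta\ge c\,\vartheta^2$, so (\ref{le2a}) gives the first bound in (\ref{xi}). The
second one follows from (\ref{le2b}) with $G(u)=G_\eta(x,w\sigma(u))$, for which
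$\int G\kappa=w\vartheta\gamma_\eta(x)$.

\emph{Topology (P), second step: averaging.} Put $v_k^*=\Xi_k/r_n$ for regular $k$
and $v_k^*=0$ otherwise. Then
$\EXP\|v^*\|^2\le cH_nh^{2p}/r_n=c\,\tau h^{2p}$.

Reveal the ancestors of two given neurons of layer $L$ one at a time, from the top
downwards. A bounded number of indices is drawn, and each of them repeats an earlier
index of its layer with probability at most $c/r_n$. Thus a neuron is irregular with
probability at most $c/r_n$, and two different neurons share an ancestor with
probability at most $c/r_n$. Given the sets $I_{l,i}$, the terms $v_k^*\phi_k(x)$ of
two neurons without common ancestor are independent. We split the error into
conditional bias and conditional variance, and bound the covariances of the
remaining pairs by (\ref{xi}). The expected number of these pairs, including the
diagonal, is at most $c\,r_n$. For $x\in\supp(\PROB_X)$ this gives
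\[
\EXP|\ip{v^*}{\Phi(x)}-m(x)|^2\le c\,h^{2p}+\frac c{r_n}
+\frac{c\,r_n}{r_n^2}H_nh^{2p}\le c\,h^{2p}.
\]

\medskip
\emph{Topology (F), first step: the factor.} Here we are in case (S). Let
$\bar B=B/\sqrt3$, let $N$ be standard normal, and put
$M_F(y)=\EXP F(\bar B\sqrt yN)$. Gaussian integration by parts gives
$M_F'=\bar B^2M_{F''}/2$. So for $F\in\{\sigma',\sigma^2\}$ the function $M_F$ is
positive and has bounded derivatives of every order on $[0,\infty)$. Define
\[
Q_1(x)=\EXP\,\sigma(\ip ax+b)^2,\qquad Q_{l+1}=M_{\sigma^2}(Q_l),\qquad
\gamma_l=\bar B^2M_{\sigma'}(Q_l).
\]
By the rotation invariance of $\rho$, we have
$Q_1(x)=\EXP\,\sigma(b\sqrt{1+\|x\|^2})^2$. This is a smooth function of $x$, because
$u^i(\sigma^2)^{(i)}(u)$ is bounded for every $i$. Hence
$\gamma=\gamma_1\cdots\gamma_{L-1}$, which does not depend on $n$, is admissible.
Put $\Psi=\Psi_{\chi m/\gamma}/\vartheta$ and $V=\EXP\Psi^2\le cH_nh^{2p}$. Fix
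$x\in\supp(\PROB_X)$ and suppress it in the notation. By Lemma \ref{le2}, the number
$g=\EXP\{\Psi(a,b)\sigma(\ip ax+b)\}$ satisfies $|\gamma g-m|\le c\,h^p$ and
$|g|\le c$.

\emph{Topology (F), second step: propagation.} Using the initial weights, define
$z_j^{(l)}=f^{(l)}_{\bw^{(0)},j}(x)$,
\[
u_j^{(1)}=\Psi(a_j,b_j),\quad u_i^{(l+1)}=\sum_{j=1}^{r_n}w^{(l)}_{i,j}u_j^{(l)},\quad
g_l=\frac1{r_n}\sum_{j=1}^{r_n}u_j^{(l)}z_j^{(l)},\quad
\bar Q_l=\frac1{r_n}\sum_{j=1}^{r_n}(z_j^{(l)})^2,
\]
and set $v^*=u^{(L)}/r_n$. The inner weights are centered with variance $\bar B^2/r_n$.
Hence $\EXP(u_j^{(l)})^2=\bar B^{2(l-1)}V$ and $\EXP\|v^*\|^2\le c\,\tau h^{2p}$.

Let $\EXP_l$ be the conditional expectation given the first $l$ layers. Under it the
pairs $(u_i^{(l+1)},z_i^{(l+1)})$ are i.i.d. Write $S=\sum_jw_jz_j^{(l)}+w_0$ for the
argument of $\sigma$ in one neuron of layer $l+1$. Delete $w_0$, and replace the
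$w_j$ one by one by centered normal variables of the same variance (Lindeberg's
method). By a Taylor expansion each replacement changes $\EXP_lF(S)$ by
$O(r_n^{-3/2})$, so
\[
|\EXP_lF(S)-M_F(\bar Q_l)|\le c\,r_n^{-1/2}\qquad(F\in\{\sigma',\sigma^2\}).
\]
The variance of $\bar Q_1$ and the conditional variance of $\bar Q_{l+1}$ are at most
$1/r_n$. By induction $\EXP|\bar Q_l-Q_l|^2\le c/r_n$. Consequently
$\bar\gamma_l=\bar B^2\EXP_l\sigma'(S)\in[0,\bar B^2]$ satisfies
$\EXP|\bar\gamma_l-\gamma_l|^2\le c/r_n$.

Expand $\sigma$ around $S-w_jz_j^{(l)}$, which is conditionally independent of $w_j$.
This gives
\[
\EXP_l\{w_j\sigma(S)\}=\frac{\bar B^2}{r_n}z_j^{(l)}\,
\EXP_l\sigma'(S-w_jz_j^{(l)})+O(r_n^{-3/2})
=\frac{\bar\gamma_l}{r_n}z_j^{(l)}+O(r_n^{-3/2}).
\]
Hence $|\EXP_lg_{l+1}-\bar\gamma_lg_l|\le c\,r_n^{-3/2}\sum_j|u_j^{(l)}|$. The
conditional variance of $g_{l+1}$ is at most $\EXP_l(u_1^{(l+1)})^2/r_n$. Together
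these bounds give $\EXP|g_{l+1}-\bar\gamma_lg_l|^2\le cV/r_n$. We also have
$\EXP|g_1-g|^2\le V/r_n$ and
\[
g_{l+1}-\gamma_1\cdots\gamma_lg=(g_{l+1}-\bar\gamma_lg_l)
+\bar\gamma_l(g_l-\gamma_1\cdots\gamma_{l-1}g)
+(\bar\gamma_l-\gamma_l)\gamma_1\cdots\gamma_{l-1}g .
\]
By induction, $\EXP|g_L-\gamma g|^2\le c(1+V)/r_n\le c\,h^{2p}$. Since
$g_L=\ip{v^*}{\Phi(x)}$, the proof is complete.
\end{proof}

\subsection{Neural network generalization}
Put $\Phi_i=\Phi(X_i)$ and
\[
M=\frac n\tau I+\sum_{i=1}^n\Phi_i\Phi_i^T,\qquad
\|u\|_*^2=\frac{u^TMu}n=\frac1n\sum_{i=1}^n\ip u{\Phi_i}^2+\frac{\|u\|^2}\tau .
\]
We quantify complexity by the following measure on the Borel sets $D\subseteq\R^d$:
\[
\Lambda(D)=\EXP\sum_{i=1}^n1_D(X_i)\,\Phi_i^TM^{-1}\Phi_i .
\]
Each summand is at most $1_D(X_i)$, so $\Lambda\le n\PROB_X$.

For a general design the empirical norm need not dominate the $L_2(\PROB_X)$ norm.
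The next lemma shows that it does so after a small amount of mass is removed from
$\PROB_X$. On the removed part the error will be controlled by the truncation.

\begin{lemma}\label{le4}
There is a random function $\omega:\R^d\to[0,1]$ such that
\[
\int\omega(x)\ip u{\Phi(x)}^2\,\PROB_X(dx)\le4\|u\|_*^2\quad\text{for all }u\in\R^{r_n}
\]
and
\[
\EXP\int(1-\omega)\,d\PROB_X\le\frac{2\Lambda(\R^d)}n .
\]
\end{lemma}

\begin{proof}
Let $n_0=\lfloor n/2\rfloor$ and $M_{n_0}=\frac n\tau I+\sum_{i\le n_0}\Phi_i\Phi_i^T$.
For $t=n_0,\dots,n-1$ define
\[
\omega_t(x)=\frac1{1+\Phi(x)^TM_t^{-1}\Phi(x)},\qquad
M_{t+1}=M_t+\Phi_{t+1}\Phi_{t+1}^T-\frac12\int\omega_t\,\Phi\Phi^Td\PROB_X .
\]
Let $\EXP_t$ be the conditional expectation given $\Phi$ and $X_1,\dots,X_t$.

\emph{First step: if $M_t$ is positive definite, then so is $M_{t+1}$, and
$\EXP_tM_{t+1}^{-1}\preceq M_t^{-1}$.} Put $z=M_t^{-1/2}\Phi_{t+1}$,
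$\Sigma=\EXP_t\{zz^T/(1+\|z\|^2)\}$ and $W=I-\Sigma/2$. Since $\tr\Sigma\le1$, we have
$W\succeq I/2$. Hence $M_t^{-1/2}M_{t+1}M_t^{-1/2}=W+zz^T$ is positive definite. The
Sherman--Morrison formula gives
\[
(W+zz^T)^{-1}=W^{-1}-\frac{W^{-1}zz^TW^{-1}}{1+z^TW^{-1}z}
\preceq W^{-1}-\frac{W^{-1}zz^TW^{-1}}{2(1+\|z\|^2)} .
\]
The conditional expectation of the right-hand side is $W^{-1}(I-\Sigma)W^{-1}$. This
matrix is at most $I$, because $I-\Sigma\preceq W^2$.

\emph{Second step: the removed mass.} The function $y\mapsto y/(1+y)$ is increasing
and concave on $[0,\infty)$. By the first step and Jensen's inequality,
$\EXP\int(1-\omega_t)\,d\PROB_X$ is nonincreasing in $t$. Let
$M'=M_{n_0}+\Phi_{n_0+1}\Phi_{n_0+1}^T$, so that $M'\preceq M$. The Sherman--Morrison
formula and the exchangeability of $X_1,\dots,X_{n_0+1}$ give
\begin{align*}
\EXP\int(1-\omega_{n_0})\,d\PROB_X&=\EXP\,\Phi_{n_0+1}^T(M')^{-1}\Phi_{n_0+1}
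=\frac{\EXP\tr(I-\frac n\tau(M')^{-1})}{n_0+1}\\
&\le\frac{\EXP\tr(I-\frac n\tau M^{-1})}{n_0+1}
=\frac{\Lambda(\R^d)}{n_0+1}\le\frac{2\Lambda(\R^d)}n .
\end{align*}

\emph{Third step: conclusion.} Let $\omega$ be the average of
$\omega_{n_0},\dots,\omega_{n-1}$. The second assertion follows from the second step.
The first one follows from $n-n_0\ge n/2$ and
\[
0\preceq M_n=M-\frac{n-n_0}2\int\omega\,\Phi\Phi^Td\PROB_X .
\]
\end{proof}

To bound $\Lambda$ it suffices to approximate a single random neuron in mean square.

\begin{lemma}\label{le5}
Let $\mathcal V$ be a finite-dimensional space of functions. Let
$\pi_1,\dots,\pi_{r_n}\in\mathcal V$ depend only on the initial network, and assume
$\EXP|\phi_k(x)-\pi_k(x)|^2\le\zeta$ for all $k$ and all $x\in\supp(\PROB_X)$. Then
\[
\Lambda(D)\le\dim\mathcal V+H_n\,\zeta\,\PROB_X(D).
\]
\end{lemma}

\begin{proof}
Let $P$ be the matrix with rows $\Phi_i^T$ for those $i$ with $X_i\in D$, and put
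$N=P(P^TP+\frac n\tau I)^{-1}P^T$. Since $M\succeq P^TP+\frac n\tau I$, we have
$\Lambda(D)\le\EXP\tr N$. Moreover $N\preceq I$ and $N\preceq\frac\tau nPP^T$. Let $\Pi$
be the orthogonal projection onto $\{(g(X_i))_{i:X_i\in D}:g\in\mathcal V\}$. Then
\[
\tr N=\tr(\Pi N\Pi)+\tr((I-\Pi)N(I-\Pi))
\le\dim\mathcal V+\frac\tau n\sum_{k=1}^{r_n}\sum_{i:X_i\in D}|\phi_k(X_i)-\pi_k(X_i)|^2 .
\]
Take expectations and use $\tau r_n=H_n$.
\end{proof}

\begin{lemma}\label{le6}
\textbf{a)} In case (U), $\Lambda(\R^d)\le c\,h^{-d}$.

\noindent\textbf{b)} In case (S),
$\Lambda(D)\le c\,h^{-d^*}\PROB_X(D)^{d^*/(1+\nu+d^*)}$ for every Borel set $D$.
\end{lemma}

\begin{proof}
\textbf{a)} On the strip $|\operatorname{Im}u|\le\pi/2$ we have
$\operatorname{Re}e^{\pm u}\ge0$. There $|\sigma|\le1$ and $|1-\sigma|\le1$, hence
$|\sigma'|\le1$ and $|\operatorname{Im}\sigma(u)|\le|\operatorname{Im}u|$. The imaginary
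parts of the arguments in the first layer are at most
$dA_n\|\operatorname{Im}x\|_\infty$, and each further layer multiplies this bound by at
most $B\sqrt r$. So there is a constant $c'>0$ such that $\phi_k$ is holomorphic and
bounded by one on $\{x\in\mathbb C^d:\|\operatorname{Im}x\|_\infty<c'/A_n\}$.

Partition $[-\alpha,\alpha]^d$ into at most $cA_n^d$ cubes of side length at most
$c'/A_n$. By Cauchy's estimates, the term with multi-index $\mathbf j$ in the Taylor
series of $\phi_k$ at the center of a cube is bounded on this cube by
$2^{-|\mathbf j|}$. Keeping the terms with $\max_ij_i<\ell$ leaves an error of at most
$d\,2^{d-\ell}$. Take $\ell=\lceil\log_2H_n\rceil$, which is at most $c\log n$ by
(\ref{width}). Lemma \ref{le5} gives
$\Lambda(\R^d)\le c(A_n\ell)^d+cH_n4^{-\ell}\le c\,h^{-d}$.

\medskip
\textbf{b)} Fix an integer $\ell$ with $2\ell>1+\nu$, and a ball with center $x_0$ and
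radius $\delta\le1$.

\emph{First step: the first layer.} For a neuron with input weights $(a,b)$ put
\[
y=\delta\|a\|,\qquad U=y\exp\big(-(|\ip a{x_0}+b|-y)_+/\ell\big).
\]
For $x$ in the ball and $t\in[0,1]$ let $x_t=x_0+t(x-x_0)$. The bound
$|\sigma^{(i)}(u)|\le c\,e^{-|u|}$ implies
\begin{equation}\label{der1}
|\partial_t^i\,\sigma(\ip a{x_t}+b)|\le c\,U^i\qquad(i=1,\dots,\ell).
\end{equation}
The integral $\int\min\{1,U^{2\ell}\}\,db$ equals $y^{2\ell}(2y+1)$ for $y\le1$ and
$2y+2\ell\log y+1$ for $y>1$. Since $\rho(a,b)\le c\|a\|^{-(d+1+\nu)}$, we obtain
\begin{equation}\label{umom}
\EXP\min\{1,U^{2\ell}\}\le c\int\frac{\min\{(\delta\|a\|)^{2\ell},\delta\|a\|\}}
{\|a\|^{d+1+\nu}}\,da=c\,\delta^{1+\nu}.
\end{equation}
The integral converges because $2\ell>1+\nu$ and $\nu>0$.

\emph{Second step: the other layers.} In the initial network replace each neuron of
the first layer with $U>1$ by the zero function. Denote the neurons of the modified
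network by $\tilde f^{(l)}_j$. We claim that for all $l$ and $j$, and for
$i=1,\dots,\ell$,
\begin{equation}\label{claim}
\EXP|f^{(l)}_{\bw^{(0)},j}(x)-\tilde f^{(l)}_j(x)|^2\le c\,\delta^{1+\nu},\qquad
\EXP|\partial_t^i\tilde f^{(l)}_j(x_t)|^{2\ell/i}\le c\,\delta^{1+\nu}.
\end{equation}
For $l=1$ this follows from (\ref{der1}) and (\ref{umom}).

Consider a neuron of layer $l+1$ with input set $I$ and weights $w_j$. Let
$y_1,\dots,y_{r_n}$ be functions of the first $l$ layers, and let $\mu\ge2$. The $w_j$
are independent, symmetric and bounded by $B/\sqrt r$. The weights, the set $I$ and
the vector $(y_j)$ are independent. So the inequalities of Khintchine and Jensen give
\begin{equation}\label{khin}
\EXP\Big|\sum_{j\in I}w_jy_j\Big|^\mu\le c\,\EXP\Big(\frac1r\sum_{j\in I}y_j^2\Big)^{\mu/2}
\le c\max_j\EXP|y_j|^\mu,
\end{equation}
where $c$ does not depend on $r$. As $\sigma$ is Lipschitz continuous, (\ref{khin})
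with $\mu=2$ carries the first bound of (\ref{claim}) to layer $l+1$. For the second
bound let $S(t)=\sum_{j\in I}w_j\tilde f_j^{(l)}(x_t)+w_0$. By Fa\`a di Bruno's formula,
$|\partial_t^i\sigma(S)|\le c\max_{1\le i'\le i}|S^{(i')}|^{i/i'}$. Therefore
\[
|\partial_t^i\sigma(S)|^{2\ell/i}\le c\sum_{i'=1}^i|S^{(i')}|^{2\ell/i'},
\]
and (\ref{khin}) with $\mu=2\ell/i'$ completes the induction.

Let $\pi_k$ be the Taylor polynomial of degree $\ell-1$ of $\tilde f_k^{(L)}$ at $x_0$.
The integral form of the remainder and (\ref{claim}) with $i=\ell$ show that
$\EXP|\phi_k(x)-\pi_k(x)|^2\le c\,\delta^{1+\nu}$ on the ball.

\emph{Third step: choice of $\delta$.} Put $s=1+\nu+d^*$, so that $H_n\le2h^{-s}$. We may
assume $\PROB_X(D)>0$. Let $\delta=h\,\PROB_X(D)^{-1/s}$. Then $\delta\ge h$ and
$H_n\PROB_X(D)\le2\delta^{-s}$. If $\delta\le1$, turn the covering in (A5) into a
partition, and let $\mathcal V$ consist of the piecewise polynomials of degree less
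than $\ell$. Lemma \ref{le5} gives
\[
\Lambda(D)\le c\,\delta^{-d^*}+c\,\delta^{-s}\delta^{1+\nu}\le c\,\delta^{-d^*}.
\]
If $\delta>1$, Lemma \ref{le5} with $\mathcal V=\{0\}$ and $\zeta=1$ gives
$\Lambda(D)\le2\delta^{-s}\le2\delta^{-d^*}$. In both cases this is the assertion.
\end{proof}

\subsection{Neural network optimization}\label{se4sub3}
Let $v^{(t)}$ be the vector of output weights in $\bw^{(t)}$. For $v\in\R^{r_n}$ put
$\bar F_n(v)=\frac1n\sum_i|\ip v{\Phi_i}-Y_i|^2$. The following lemma is deterministic.

\begin{lemma}\label{le7}
Let $R\ge1$, $\Gamma,Z\ge0$ and $v^*\in\R^{r_n}$ satisfy
\[
F_n(\bw^{(0)})\le R^2,\qquad\bar F_n(v^*)\le R^2,\qquad\|v^*\|^2\le\tau,\qquad
\tau\Gamma R\le1/128 .
\]
Assume that $\|\nabla^2_\bw f_\bw(x)\|\le\Gamma$ whenever $x\in[-\alpha,\alpha]^d$ and
$\|\bw-\bw^{(0)}\|\le2R\sqrt\tau$. Assume further that
\begin{equation}\label{le7a}
\Big|\frac1n\sum_{i=1}^n(Y_i-\ip{v^*}{\Phi_i})\ip u{\Phi_i}\Big|\le Z\|u\|_*
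\qquad(u\in\R^{r_n}).
\end{equation}
Then both $\|v^{(t_n)}-v^*\|_*^2$ and
$\sup_{x\in[-\alpha,\alpha]^d}|f_{\bw^{(t_n)}}(x)-\ip{v^{(t_n)}}{\Phi(x)}|^2$ are at most
\[
2\|v^*\|^2/\tau+128Z^2 .
\]
\end{lemma}

\begin{proof}
Let $\bw^*$ be $\bw^{(0)}$ with the output weights replaced by $v^*$, so that
$F_n(\bw^*)=\bar F_n(v^*)$. Put
\[
d_t=\|\bw^{(t)}-\bw^*\|^2,\qquad\bar d=\max_{0\le t\le t_n}d_t,\qquad
\theta_t=\sum_{s<t}\lambda_s\le2\tau .
\]
By (\ref{ball}), all iterates lie in the ball on which the Hessian is bounded, and so
does $\bw^*$. In particular $\bar d\le16R^2\tau$ and $\Gamma\bar d\le R$.

\emph{First step: descent.} Let $F_{n,s}$ be the empirical risk of the linearization
of $\bw\mapsto f_\bw$ at $\bw^{(s)}$. It is convex, and at $\bw^{(s)}$ it has the same
value and gradient as $F_n$. Hence
$\ip{\nabla F_n(\bw^{(s)})}{\bw^{(s)}-\bw^*}\ge F_n(\bw^{(s)})-F_{n,s}(\bw^*)$. With
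(\ref{armijo}) we get
\begin{align*}
d_{s+1}&=d_s-2\lambda_s\ip{\nabla F_n(\bw^{(s)})}{\bw^{(s)}-\bw^*}
+\lambda_s^2\|\nabla F_n(\bw^{(s)})\|^2\\
&\le d_s-2\lambda_s\big(F_n(\bw^{(s+1)})-F_{n,s}(\bw^*)\big).
\end{align*}
By Taylor's theorem,
$F_{n,s}(\bw^*)\le(\bar F_n(v^*)^{1/2}+\Gamma\bar d/2)^2\le\bar F_n(v^*)+2R\Gamma\bar d$.
Since $F_n(\bw^{(s)})$ is nonincreasing in $s$, summation over $s<t$ yields
\begin{equation}\label{le7b}
d_t+2\theta_t\big(F_n(\bw^{(t)})-\bar F_n(v^*)\big)\le d_0+8\tau R\Gamma\bar d .
\end{equation}

\emph{Second step: linearization at the start.} The initial output weights vanish, so
the linearization of $f_\bw$ at $\bw^{(0)}$ is $\ip v\Phi$. Therefore
\[
e_t:=\sup_{x\in[-\alpha,\alpha]^d}|f_{\bw^{(t)}}(x)-\ip{v^{(t)}}{\Phi(x)}|
\le\frac\Gamma2\|\bw^{(t)}-\bw^{(0)}\|^2\le\min\{2\Gamma\bar d,\,2\Gamma\tau R^2\}.
\]
This implies $e_t\le R$ and $e_t^2\le4(\tau\Gamma R)^2\bar d/\tau\le\bar d/\tau$. It also
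gives $\bar F_n(v^{(t)})\le F_n(\bw^{(t)})+3Re_t\le F_n(\bw^{(t)})+6R\Gamma\bar d$.
Inserting this in (\ref{le7b}), we find
\begin{equation}\label{le7c}
d_t+2\theta_t\big(\bar F_n(v^{(t)})-\bar F_n(v^*)\big)\le d_0+32\tau R\Gamma\bar d
\le d_0+\bar d/4 .
\end{equation}

\emph{Third step: conclusion.} Put $y_t=\frac1n\sum_i\ip{v^{(t)}-v^*}{\Phi_i}^2$. Then
$\|v^{(t)}-v^*\|_*^2\le y_t+d_t/\tau$, and (\ref{le7a}) gives
\[
\bar F_n(v^{(t)})-\bar F_n(v^*)\ge y_t-2Z\sqrt{y_t+d_t/\tau}
\ge\frac{y_t}2-\frac{\bar d}{16\tau}-16Z^2 .
\]
With (\ref{le7c}) we obtain
\[
d_t+\theta_ty_t\le d_0+\bar d/2+64\tau Z^2\qquad(0\le t\le t_n).
\]
Maximizing over $t$ shows that $\bar d\le2d_0+128\tau Z^2$. So the right-hand side is
also at most $2d_0+128\tau Z^2$. Both assertions follow, since $d_0=\|v^*\|^2$ and
$\theta_{t_n}\ge\tau$.
\end{proof}

The condition on the Hessian follows from the lower bounds on the width.

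\begin{lemma}\label{le8}
Let $R\ge1$ be a constant. With probability at least $1-c/n$,
\[
\|\nabla_\bw^2f_\bw(x)\|\le\frac c{\tau\log n}\qquad\text{whenever }
x\in[-\alpha,\alpha]^d\text{ and }\|\bw-\bw^{(0)}\|\le3R\sqrt\tau .
\]
\end{lemma}

\begin{proof}
For large $n$ we have $3R\sqrt\tau\le1$.

\emph{Topology (P).} The number of successors of a neuron in a layer $l<L$ is binomial
with parameters $r_n$ and $r/r_n$. It is at least $j$ with probability at most $r^j/j!$.
Take $j=\lceil\log n\rceil$ and recall $r_n\le n^{c_0}$. By the union bound, with
probability at least $1-c/n$ no neuron has more than $\log n$ successors. Then each
weight occurs in at most $(\log n)^{L-1}$ of the summands $v_kf^{(L)}_{\bw,k}(x)$.

Each summand depends on a set $J_k$ of at most $c$ weights. Its second derivatives
with respect to these weights are bounded by a constant, because $x$, $v_k$, the inner
weights and the derivatives of $\sigma$ are bounded. The input weights enter only
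through the arguments of $\sigma$ and of its derivatives. For every vector $u$ we
conclude
\[
|u^T\nabla^2_\bw f_\bw(x)u|\le c\sum_k\sum_{j\in J_k}u_j^2\le c(\log n)^{L-1}\|u\|^2 .
\]
By (\ref{width}), $\tau\le(\log n)^{-L}$, which gives the assertion.

\emph{Topology (F).} An $r_n\times r_n$ matrix with independent centered entries
bounded by $B/\sqrt{r_n}$ has spectral norm at most $cB$ with probability at least
$1-2e^{-r_n}$ (Vershynin (2018), Theorem 4.4.5). So with probability at least $1-c/n$
all inner weight matrices have norm at most $c$ throughout the ball.

Let dots denote derivatives with respect to $\bw$ along a unit vector. Let $s_l$ and
$z_l$ be the vectors of arguments and outputs of layer $l$. Then
$\|z_l\|\le\sqrt{r_n}$, $\|\dot s_1\|\le c$, $\ddot s_1=0$ and
\begin{gather*}
\|\dot z_l\|\le\|\dot s_l\|,\qquad\|\ddot z_l\|\le\|\dot s_l\|^2+\|\ddot s_l\|,\\
\|\dot s_{l+1}\|\le\sqrt{r_n}+1+c\|\dot z_l\|,\qquad
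\|\ddot s_{l+1}\|\le2\|\dot z_l\|+c\|\ddot z_l\| .
\end{gather*}
Thus $\|\dot z_L\|\le c\sqrt{r_n}$ and $\|\ddot z_L\|\le c\,r_n$, which gives
\[
|\ddot f_\bw(x)|\le2\|\dot z_L\|+\|v\|\,\|\ddot z_L\|\le c(\sqrt{r_n}+\sqrt\tau\,r_n).
\]
By (\ref{width}), both $\tau\sqrt{r_n}$ and $\tau^{3/2}r_n$ are at most $1/\log n$.
\end{proof}

We can now verify Remark 3. Let $R^2=\EXP Y^2+1$. By Chebyshev's inequality and
Lemma \ref{le8}, with probability at least $1-c/n$ we have $F_n(\bw^{(0)})\le R^2$, and
$\|\nabla^2_\bw f_\bw\|\le1/\tau\le r_n$ on the ball of Lemma \ref{le8}. On this ball
$\|\nabla_\bw f_\bw\|\le\sqrt{r_n}+3R/\sqrt\tau\le c\sqrt{r_n}$. For a small constant
$c'$, a trial step with $\lambda\le c'/r_n$ has length at most $r_n^{-1/2}\le\sqrt\tau$.
It stays in the ball and changes $f_\bw$ by at most a constant. Along this step
$\|\nabla^2F_n\|\le c\,r_n$, so (\ref{armijo}) holds if $c'$ is small enough. Hence
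$\lambda_t\ge\min\{1/n,\tau,c'/(2r_n)\}$ and $t_n\le c(n+H_n)$.

\subsection{Proof of Theorem \ref{th1}}
The following bound is also used for Theorem \ref{th2}.

\begin{lemma}\label{le9}
In cases (U) and (S),
\[
\EXP\int|m_n-m|^2d\PROB_X\le c\,h^{2p}+\frac cn\int(1+\varsigma^2)\,d\Lambda .
\]
\end{lemma}

\begin{proof}
Take $v^*$ from Lemma \ref{le3}. Put $\varepsilon_i=Y_i-m(X_i)$ and
\[
Z_1^2=\frac1n\sum_{i=1}^n|\ip{v^*}{\Phi_i}-m(X_i)|^2,\qquad
Z_2^2=\frac1n\Big\|M^{-1/2}\sum_{i=1}^n\varepsilon_i\Phi_i\Big\|^2 .
\]
By the Cauchy--Schwarz inequality, (\ref{le7a}) holds with $Z=Z_1+Z_2$. The initial
network is independent of the data. Given this network and $X_1,\dots,X_n$, the
$\varepsilon_i$ are independent and centered. Hence
\begin{equation}\label{zz}
\EXP\{Z_1^2+\|v^*\|^2/\tau\}\le c\,h^{2p},\qquad
\EXP Z_2^2=\frac1n\int\varsigma^2d\Lambda .
\end{equation}

Put $R=(\EXP Y^2+1)^{1/2}+\beta+1$. Let $E_n$ be the event that
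$\frac1n\sum_iY_i^2\le\EXP Y^2+1$, that $Z_1^2+\|v^*\|^2/\tau\le1$, and that the bound of
Lemma \ref{le8} holds. The inequalities of Chebyshev and Markov give
$\PROB(E_n^c)\le c/n+c\,h^{2p}\le c\,h^{2p}$. The $L_2$ error never exceeds $4\beta^2$, so
$E_n^c$ contributes at most $c\,h^{2p}$.

On $E_n$ the assumptions of Lemma \ref{le7} hold for large $n$. On $\supp(\PROB_X)$
we have $|m_n-m|\le\min\{2\beta,|f_{\bw^{(t_n)}}-m|\}$. Write
\[
f_{\bw^{(t_n)}}-m=\big(f_{\bw^{(t_n)}}-\ip{v^{(t_n)}}\Phi\big)+\ip{v^{(t_n)}-v^*}\Phi
+\big(\ip{v^*}\Phi-m\big).
\]
With $\omega$ from Lemma \ref{le4} we obtain on $E_n$
\begin{align*}
\int|m_n-m|^2d\PROB_X&\le4\beta^2\int(1-\omega)\,d\PROB_X
+\int\omega\,|f_{\bw^{(t_n)}}-m|^2d\PROB_X\\
&\le4\beta^2\int(1-\omega)\,d\PROB_X+15\Big(\frac{2\|v^*\|^2}\tau+128Z^2\Big)
+3\int|\ip{v^*}\Phi-m|^2d\PROB_X .
\end{align*}
Take expectations and apply Lemma \ref{le3}, Lemma \ref{le4} and (\ref{zz}).
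\end{proof}

Since $h^{-d}/n=h^{2p}$, part a) of Theorem \ref{th1} follows from Lemma \ref{le9} and
Lemma \ref{le6} a). In part b), Jensen's inequality gives
$\EXP e^{c_1\varsigma^2(X)}\le\EXP e^{c_1Y^2}$. With $t=(2/c_1)\log n$ and
$\Lambda\le n\PROB_X$ we get
\[
\int\varsigma^2d\Lambda\le t\,\Lambda(\R^d)
+n\,e^{-c_1t/2}\,\EXP\{\varsigma^2(X)e^{c_1\varsigma^2(X)/2}\}\le c\,h^{-d}\log n ,
\]
and Lemma \ref{le9} again gives the result.\hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}\label{se4sub5}
By Lemma \ref{le6} b),
\[
\int(1+\varsigma^2)\,d\Lambda=\int_0^\infty\Lambda(\{1+\varsigma^2>t\})\,dt
\le c\,h^{-d^*}\int_0^\infty\PROB\{1+\varsigma^2(X)>t\}^{\frac{d^*}{1+\nu+d^*}}dt .
\]
The last integral is finite by (A3) and Markov's inequality. Since
$h^{-d^*}/n=h^{2p}=n^{-2p/(2p+d^*)}$, Lemma \ref{le9} proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}
We may again assume that $n$ is large.

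\emph{First step: a good candidate.} Let $\nu$ be a power of two in $[2p,4p]$. Let
$\beta$ be the smallest positive integer which bounds $|m|$ on $[-\alpha,\alpha]^d$.
Neither depends on $n$, so both belong to the grid for large $n$. Since $d^*\ge1$, we
have $(1+\nu+d^*)/(2p+d^*)\le2$. Hence the grid contains a horizon $H$ as required in
Theorem \ref{th2} for the sample size $n_l$. Assumption (A5) for $n$ implies (A5) for
$n_l$. By Theorem \ref{th2}, the candidate $\theta^*=(\nu,H,\beta)$ has expected $L_2$
error at most $c\,n^{-2p/(2p+d^*)}$.

\emph{Second step: selection.} Condition on the first $n_l$ observations and on all
initializations. For a candidate $m_\theta$ put $\Delta_\theta=m_\theta-m$ and
\[
R_\theta=\int\Delta_\theta^2\,d\PROB_X,\qquad
\hat R_\theta=\frac1{n-n_l}\sum_{i>n_l}
\big(\Delta_\theta(X_i)^2-2(Y_i-m(X_i))\Delta_\theta(X_i)\big).
\]
The selected candidate $\hat\theta$ minimizes $\hat R_\theta$, and $\hat R_\theta$ has
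mean $R_\theta$. On $\supp(\PROB_X)$ we have $|\Delta_\theta|\le2J$. Fix
$0<\epsilon<d^*/(2p+d^*)$. By (A3),
$\EXP\{\varsigma^2(X)1_{\{\varsigma^2(X)>n^\epsilon\}}\}\le c/n$. Therefore
\[
\mathbf{Var}(\hat R_\theta)\le\frac cn\int(\Delta_\theta^4+4\varsigma^2\Delta_\theta^2)\,d\PROB_X
\le c\,n^{\epsilon-1}(R_\theta+1/n).
\]
Put
\[
W=\sum_\theta\big(|\hat R_\theta-R_\theta|-\tfrac12(R_\theta+1/n)\big)_+ .
\]
There are at most $cJ^3$ candidates, and $(y-z)_+\le y^2/(4z)$ for $z>0$. Hence
$\EXP W\le cJ^3n^{\epsilon-1}\le c\,n^{-2p/(2p+d^*)}$. Finally,
\[
\tfrac12R_{\hat\theta}\le\hat R_{\hat\theta}+W+\tfrac1{2n}
\le\hat R_{\theta^*}+W+\tfrac1{2n}\le\tfrac32R_{\theta^*}+2W+\tfrac1n .
\]
Taking expectations and using the first step completes the proof.\hfill$\Box$

\end{document}
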